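\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\Alg}{\mathsf{Alg}}

\allowdisplaybreaks

\begin{document}
\title{Ordering a Matrix Chain Takes $\Theta(n\log n)$ Algebraic Operations, Even with Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Ordering a Matrix Chain Takes $\Theta(n\log n)$ Algebraic Operations}
\institute{}
\maketitle

\begin{abstract}
We determine the algebraic complexity of a textbook optimization problem: finding the cheapest way to parenthesize a product of $n$ matrices.
Hu and Shing solved it in $O(n\log n)$ time in the early 1980s, but matching lower bounds were known only for restricted algorithms or for related problems.
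We prove that every algebraic computation tree for the problem needs $\Omega(n\log n)$ steps.
This holds for randomized algorithms with constant error, for integer dimensions, and even for checking whether one fixed parenthesization is optimal.
For dimension sequences with $m$ local minima, we obtain the bound $\Omega(n\log m)$, which is also tight.
The proof, like the argument that round-robin allocation requires sorting, rests on a hidden order; it counts orders using the degree of a gradient variety.
\end{abstract}

\section{Introduction}

An engineer needs the product $ABC$ of three matrices whose sizes are $10\times 1000$, $1000\times 10$, and $10\times 1000$.
If she computes it as $(AB)C$, she performs two hundred thousand scalar multiplications.
If she computes it as $A(BC)$, she performs twenty million.
Her next product has thousands of factors, so she asks her compiler to place the parentheses.
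How long must the compiler think before the first matrices are multiplied?

This is the \emph{matrix chain ordering problem}, which is commonly used to teach dynamic programming \cite{CLRS}.
The dynamic program takes $O(n^3)$ time for $n$ matrices \cite{Godbole73}.
F.~Yao~\cite{Yao82} reduced this to $O(n^2)$, and Hu and Shing~\cite{HuSh82,HuSh84} to $O(n\log n)$, which is still the best worst-case bound.
The logarithmic factor in their algorithm comes from priority queues, and it is natural to ask whether it can be removed.
Ramanan~\cite{Ramanan94} proved an $\Omega(n\log n)$ bound for a closely related problem, against algorithms that only test linear functions of the input.
The cost of a parenthesization is a cubic polynomial, however, and he left open the extension to polynomial tests that matrix chains require.
To our knowledge, the question has been open since.

The two standard ways of proving such a bound do not apply directly.
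Counting outputs gives only $\Omega(n)$, because there are fewer than $4^n$ parenthesizations.
For the same reason, the output is too short to encode a permutation, so we cannot read a sorted order from it.
Li et al.~\cite{LiMaScSu24} met this obstacle in a different area.
With two agents, a round-robin allocation contains just one bit per item, and yet they showed that computing it takes as many comparisons as sorting, up to a constant factor.
Their idea is that an algorithm may have to learn an order that it never reports: as long as the order is undetermined, any answer is wrong with constant probability.
Must an algorithm for matrix chains also learn a hidden order, even when it can compute with its input rather than just compare?

\renewcommand{\arraystretch}{1.2}
\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Dimensions} & \textbf{Upper Bound} & \textbf{Lower Bound} \\ \hline\hline
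Arbitrary & $O(n\log n)$ \cite{HuSh82,HuSh84} & $\Omega(n\log n)$ \\ \hline
$m$ local minima & $O(n\log m)$ \cite{WangZhTi13} & $\Omega(n\log m)$ \\ \hline
\end{tabular}
\vspace{3mm}
\caption{The complexity of ordering a chain of $n$ matrices, where $m$ is at least a sufficiently large constant.
The lower bounds are new.
They hold for randomized algebraic computation trees on integer inputs, whether the task is to find an optimal order, to compute its cost, or to verify a given order.}
\label{table:summary}
\end{table}

\subsection{Overview of Results}

We work with algebraic computation trees, which may add, subtract, multiply, divide, and test signs at unit cost.
Our main result (\Cref{thm:main}) is that such an algorithm needs $\Omega(n\log m)$ steps in expectation to decide whether a certain fixed parenthesization is optimal, when the dimensions are positive integers with $m$ local minima.
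The algorithm may be randomized and may err with probability $1/3$.
The same bound follows for finding an optimal parenthesization and for computing its cost (\Cref{cor:main}).
Taking $m$ linear in $n$ shows that the algorithm of Hu and Shing is asymptotically optimal in this model.
\Cref{table:summary} lists the resulting bounds.

In \Cref{sec:additive}, we study the \emph{additive setting}, in which the product of three dimensions is replaced by their sum.
We construct an instance for each of $m^{\Omega(n)}$ orders of a set of parameters.
These orders are linear extensions of a poset consisting of $m$ chains.
In each instance, $\Omega(n)$ solutions are tied, and the $k$-th tie is broken by the sum of the $k$ smallest parameters.

In \Cref{sec:multiplicative}, we return to the \emph{multiplicative setting}, which contains the additive one as a limit.
Here we combine two steps that have analogues in the lower bounds of Li et al.~\cite{LiMaScSu24}.
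The first is to switch the instance in one place at a time: each tie can be broken so as to change the answer, so a typical run must be sensitive to a constant fraction of the ties.
The second is to show that a leaf of the tree can serve only a few orders, and then to count leaves.
Li et al.~carry out this step with theorems of Stanley and of Kahn and Saks, which apply because comparisons define a poset.
Polynomial tests do not, so we bound the number of orders by the degree of an algebraic variety instead.

\subsection{Related Work}

Wang et al.~\cite{WangZhTi13} refined the running time of Hu and Shing to $O(n\log m)$.
Schwartz and Weiss~\cite{SchwartzWe19} repaired a step in the original correctness proof, and Le and Gusfield~\cite{LeGu21} gave a simplified treatment of the quadratic algorithm.
On the side of lower bounds, Bradford et al.~\cite{BradfordChRa95} obtained $\Omega(n\log n)$ for restricted classes of algorithms.
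The closest work to ours is that of Ramanan~\cite{Ramanan94}, whose bound for linear decision trees concerns triangulating a polygon with weighted vertices.
The idea of approaching matrix chains through a triangulation problem with linear costs is thus due to him.
Our construction in \Cref{sec:additive} is in the same spirit, and provides the exact ties that our algebraic argument needs.

Several general methods are known for problems with few outputs.
Yao and Rivest~\cite{YaoRi80} counted the faces of a polyhedron to bound linear decision trees, and Ben-Or~\cite{BenOr83} counted connected components to bound deterministic computation trees.
Belal and Elmasry~\cite{BelalEl06} showed that verification can be as hard as construction in the case of optimal prefix codes.
For randomized algorithms, we borrow two techniques.
Perturbing an input at widely separated scales and reading off leading monomials is due to Grigoriev et al.~\cite{GrigorievKaMeSm96}.
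Relating such monomials to the degree of the graph of a gradient is due to Grigoriev~\cite{Grigoriev99}.
The general bounds in those papers depend on the number of bounding hyperplanes, which is exponential in $m$ for our instances, so we give a direct argument that counts points of a grid.

\section{Preliminaries}

For a positive integer $k$, write $[k]=\{1,\dots,k\}$.
An input is a sequence of positive integers $d=(d_0,\dots,d_n)$, where the $i$-th matrix has size $d_{i-1}\times d_i$.
Multiplying an $a\times b$ matrix by a $b\times c$ matrix costs $abc$.
We use the standard geometric form of the problem \cite{HuSh82}.
Place the weights $d_0,\dots,d_n$ in order on the vertices of a convex polygon.
Parenthesizations correspond to triangulations of this polygon.
There are at most $4^n$ triangulations, each with $n-1$ triangles.
The cost $\cost(T,d)$ of a triangulation $T$ is the sum, over its triangles, of the product of the three weights.
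We call $T$ \emph{optimal} if it minimizes this cost.
A \emph{local minimum} is a maximal run of equal consecutive weights on the polygon whose two neighbors are heavier.

For real weights $x=(x_0,\dots,x_n)$ of any sign, the \emph{additive cost} $\cost^+(T,x)$ charges each triangle the sum of its three weights.
We denote its minimum by $\opt^+(x)$, and call a minimizer \emph{additively optimal}.

An \emph{algebraic computation tree} has two kinds of internal nodes.
A computation node applies one of $+,-,\times,/$ to two operands, each of which is an input, a real constant, or a value computed earlier on the path.
A test node branches three ways according to the sign of such an operand.
Each leaf carries an output, and each node visited counts as one step.
We assume that no division by zero occurs on a valid input, which can be ensured by testing the divisor first.
A \emph{randomized algorithm} is a probability distribution over such trees.
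The trees may depend arbitrarily on $n$ and $m$, and all bookkeeping is free.
By a \emph{ring operation} we mean one of $+,-,\times$.

\subsection{Triangulation \& Degree Lemmas}

\paragraph{Triangulations}
The only fact that we need about optimal triangulations is the following.

\begin{lemma}[\cite{HuSh82,Yao82}] \label{lem:hu-shing}
If the weights of a polygon are positive and distinct, then some optimal triangulation joins the lightest vertex to both the second and the third lightest vertex, by sides or diagonals.
\end{lemma}

\Cref{lem:hu-shing} also holds for the additive cost, with real weights and with ties ranked in any way we like.
Indeed, if $\rho_i$ is the chosen rank of vertex $i$, we can apply it to the weights $1+\varepsilon x_i+\varepsilon^2\rho_i$.
The cost of $T$ is then $(n-1)+\varepsilon\,\cost^+(T,x)+O(\varepsilon^2)$, so for small $\varepsilon>0$ every optimal triangulation is additively optimal for $x$.

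\paragraph{Degrees}
All varieties are affine and complex.
A multiplication is \emph{nonscalar} if neither factor is a constant.
The following facts are classical; see also Chapters~7 and~8 of B\"urgisser et al.~\cite{BurgisserClSh97}.

\begin{lemma}[\cite{BaurSt83,Heintz83,Strassen73}] \label{lem:degree}
\begin{itemize}
\item[(i)] If a polynomial can be computed with $L$ ring operations, then all of its first partial derivatives can be computed together using at most $3L$ nonscalar multiplications.
\item[(ii)] The graph of a polynomial map that can be computed with $L'$ nonscalar multiplications has degree at most $2^{L'}$.
\item[(iii)] Let $X$ be an irreducible variety.
The closure of a linear projection of $X$ has degree at most $\deg X$.
If a hyperplane does not contain $X$, then the irreducible components of its intersection with $X$ have dimension $\dim X-1$, and their degrees sum to at most $\deg X$.
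\end{itemize}
\end{lemma}

\section{Additive Setting}
\label{sec:additive}

In this section, we build the instances in which an order is hidden.
Fix $m\ge2$ and $n\ge 6m$, and let
\[
t:=\left\lfloor \frac{n}{6m}\right\rfloor,\qquad N:=mt,\qquad s:=n-1-4N.
\]
Then $n/12\le N\le n/6$ and $s\ge m$.
Define positive even integers by
\begin{equation} \label{eq:gaps}
\gamma_{N+1}:=2,\qquad \gamma_l:=(s+4l-2)\,\gamma_{l+1}\quad\text{for } l=N,\dots,1.
\end{equation}
Let $a_0:=0$ and $a_l:=a_{l-1}-\gamma_l$ for $l\in[N+1]$, and let $v_l:=-(a_l+a_{l+1})/2$ for $l\in[N]$.
These are integers that interlace as follows:
\begin{equation} \label{eq:interlace}
0<-a_1<v_1<-a_2<v_2<\dots<v_N<-a_{N+1}.
\end{equation}

Our instances depend on a vector $y\in\R^N$ whose coordinates $y_{i,j}$ are indexed by $[m]\times[t]$.
Let $\Pi$ be the set of vectors $\pi\in\R^N$ such that, for every $j\in[t]$, the entries $\pi_{1,j},\dots,\pi_{m,j}$ are a permutation of $v_{(j-1)m+1},\dots,v_{jm}$.
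We call the members of $\Pi$ \emph{orders}.
Each coordinate takes only $m$ values on $\Pi$, while
\begin{equation} \label{eq:many-orders}
|\Pi|=(m!)^t\ge (m/3)^N.
\end{equation}
The \emph{local coordinates} of $y$ at an order $\pi$ are
\[
z_k:=\sum_{(i,j)\,:\,\pi_{i,j}\le v_k}(y_{i,j}-\pi_{i,j})\qquad\text{for }k\in[N].
\]
They determine $y$: with $z_0:=0$, we have $y_{i,j}=v_k+z_k-z_{k-1}$ whenever $\pi_{i,j}=v_k$.

\begin{proposition} \label{prop:instances}
There is an affine map $x\colon\R^N\to\R^{n+1}$ with integer coefficients, computable with $O(n)$ ring operations, that has the following property.
For every $\pi\in\Pi$, there is an affine function $\ell_\pi$ such that whenever $\|y-\pi\|_\infty<1$, the polygon with weights $x(y)$ has exactly $m$ local minima and
\[
\opt^+(x(y))=\ell_\pi(y)+2\min\{0,z_1,\dots,z_N\}.
\]
\end{proposition}

The construction requires some notation.
A \emph{path} is a sequence of at least two weighted vertices.
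For a path $P$ and a number $u$, let $\cone(u,P)$ be the least additive cost of the polygon obtained by joining both ends of $P$ to a new vertex of weight $u$, called the \emph{apex}.
We will evaluate this quantity using two rules.

\begin{lemma} \label{lem:rules}
\begin{itemize}
\item[(i)] Suppose that $u$ is at most every weight in $P$, and that at most one vertex of $P$ is strictly lighter than a given interior vertex.
Let $P'$ and $P''$ be the two subpaths that meet at this vertex.
Then $\cone(u,P)=\cone(u,P')+\cone(u,P'')$.
\item[(ii)] Suppose that both ends of $P$ have weight $b$, that no vertex of $P$ is lighter, and that $u\le a<b$.
Then
\[
\cone(u,(a,P,a))=\min\bigl\{\cone(u,P)+2(u+a+b),\ \cone(a,P)+u+4a+b\bigr\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), rank the apex first and the given vertex second or third, and apply the additive form of \Cref{lem:hu-shing}.

For (ii), applying (i) at the last vertex of $P$ gives
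\begin{equation} \label{eq:one-side}
\cone(u',(P,a))=\cone(u',P)+u'+a+b\qquad\text{for all }u'\le a.
\end{equation}
Hence, the best triangulation that joins the apex to the first vertex of $P$ has additive cost $(u+a+b)+\cone(u,(P,a))$, which is the first term of the minimum.
The best triangulation that joins the two vertices of weight $a$ has additive cost $(u+2a)+\cone(a,(P,a))$, which is the second term.

It remains to show that some additively optimal triangulation is of one of these two kinds.
Take one that does not join the two vertices of weight $a$.
It has a diagonal at the apex.
This diagonal cuts the polygon into two parts, each containing one vertex of weight $a$.
In a part that contains the first vertex of $P$, we can rank the apex first and that vertex third.
By \Cref{lem:hu-shing}, this part can be retriangulated at no extra cost so that the two are joined. $\hfill \square$
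\end{proof}

We first encode one increasing sequence of parameters.
Given $0<y_1\le\dots\le y_t$, let $b_0:=0$ and $b_j:=3b_{j-1}+2y_j$ for $j\in[t]$.
The \emph{peak} with these parameters is the path $(b_0,b_1,\dots,b_t,b_t,\dots,b_1,b_0)$.

\begin{lemma} \label{lem:peak}
There is a linear function $K_0$ of $y_1,\dots,y_t$ such that the peak $P$ with parameters $0<y_1\le\dots\le y_t$ satisfies
\[
\cone(u,P)=K_0+u+2\sum_{j\in[t]}\min\{0,u+y_j\}\qquad\text{for all }u\le0.
\]
\end{lemma}

\begin{proof}
Note that $0=b_0<b_1<\dots<b_t$, and let $P_j:=(b_j,\dots,b_t,b_t,\dots,b_j)$.
We show by downward induction on $j$ that, for some linear function $K_j$ of the parameters,
\[
\cone(u,P_j)=K_j+u+2\sum_{i>j}\min\{0,u+y_i\}\qquad\text{for all }u\le b_j.
\]
For $j=t$, the polygon is a triangle and $K_t=2b_t$.

For the step from $j$ to $j-1$, apply \Cref{lem:rules}(ii) to $P_j$ with $a=b_{j-1}$ and $b=b_j$.
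Since $a\ge0$, we have $\cone(a,P_j)=K_j+a$.
The second term of the minimum is therefore $K_{j-1}+u$, where $K_{j-1}:=K_j+5a+b$.
Since $b-3a=2y_j$, the first term minus the second equals
\[
2(u+y_j)+2\sum_{i>j}\min\{0,u+y_i\}.
\]
If $u+y_j\ge0$, then $u+y_i\ge0$ for all $i\ge j$, so the difference is nonnegative and the second term attains the minimum.
Otherwise, the difference is negative and equals $2\sum_{i\ge j}\min\{0,u+y_i\}$.
In both cases we obtain the formula for $j-1$. $\hfill \square$
\end{proof}

Thus, an apex of weight $u$ is sensitive to exactly those parameters that lie below $-u$.
To prove \Cref{prop:instances}, we surround $m$ peaks with nested pairs of vertices, so that $N+1$ different weights are equally good as the apex for the peaks.

\begin{proof}[of \Cref{prop:instances}]
For $i\in[m]$, form the peak with parameters $y_{i,1},\dots,y_{i,t}$.
Glue the $m$ peaks in a row by identifying consecutive ends, and append $s-m$ further vertices of weight $0$.
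Call the resulting path $Q_0$; it has $m(2t+1)+(s-m)=2N+s$ sides.
For $l\in[N]$, let $Q_l:=(a_l,Q_{l-1},a_l)$.
The polygon $x(y)$ consists of $Q_N$ and an apex of weight $a_{N+1}$.
It has $4N+s+2=n+1$ vertices.
Its weights are affine in $y$ with integer coefficients, and the recurrence for the peaks computes them with $O(n)$ ring operations.

Fix $\pi\in\Pi$ and let $\|y-\pi\|_\infty<1$.
By \eqref{eq:interlace}, a coordinate of $y$ that corresponds to the entry $v_l$ of $\pi$ lies strictly between $-a_l$ and $-a_{l+1}$.
In particular, the parameters of each peak are positive and increasing.
The local minima are the apex and the $m-1$ vertices between consecutive peaks.

Write $G_l(u):=\cone(u,Q_l)$.
We split $Q_0$ at its interior vertices of weight $0$ using \Cref{lem:rules}(i).
Each appended side contributes $u$, so \Cref{lem:peak} gives
\begin{equation} \label{eq:G0}
G_0(u)=K(y)+su+2\sum_{i,j}\min\{0,u+y_{i,j}\}\qquad\text{for }u\le0,
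\end{equation}
where $K$ is linear.
By \Cref{lem:rules}(ii), for $l\in[N]$ and $u\le a_l$,
\begin{equation} \label{eq:ladder}
G_l(u)=\min\bigl\{G_{l-1}(u)+2(u+a_l+a_{l-1}),\ G_{l-1}(a_l)+u+4a_l+a_{l-1}\bigr\}.
\end{equation}
We say that the first option \emph{keeps} the apex and that the second \emph{replaces} it by $a_l$.
Unrolling \eqref{eq:ladder} from level $N$ down to level $1$ yields
\begin{equation} \label{eq:unrolled}
\opt^+(x(y))=G_N(a_{N+1})=\min_{k\in[N+1]}\bigl(A_k+G_0(a_k)\bigr).
\end{equation}
Here $A_k$ is the least total of the added terms over all sequences of choices that end with apex $a_k$.
It does not depend on $y$.

We claim that at $y=\pi$, the following holds for every $l\in[N]$: keeping the apex attains the minimum in \eqref{eq:ladder} for all $u\le a_{l+1}$, and both options attain it for $u=a_{l+1}$.
Assume the claim for all levels below $l$.
Then $G_{l-1}(u)-G_0(u)-2(l-1)u$ is constant for $u\le a_l$; for $l=1$ this is trivial.
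The first option in \eqref{eq:ladder} minus the second is therefore
\[
D(u)=(u-2a_l+a_{l-1})+2(l-1)(u-a_l)+G_0(u)-G_0(a_l),
\]
which is increasing in $u$.
As $u$ moves from $a_l$ to $a_{l+1}$, the quantity $\min\{0,u+v_i\}$ decreases by $\gamma_{l+1}$ if $i<l$, decreases by $\gamma_{l+1}/2$ if $i=l$, and stays zero if $i>l$.
By \eqref{eq:G0}, we get $G_0(a_{l+1})-G_0(a_l)=-(s+2l-1)\gamma_{l+1}$, and hence
\begin{align*}
D(a_{l+1})&=(\gamma_l-\gamma_{l+1})-2(l-1)\gamma_{l+1}-(s+2l-1)\gamma_{l+1}\\
&=\gamma_l-(s+4l-2)\gamma_{l+1}=0,
\end{align*}
where the last equality is \eqref{eq:gaps}.
This proves the claim.

Now fix $k\in[N+1]$.
By the claim, it is optimal at $y=\pi$ to replace the apex at all levels $l\ge k$ and to keep it at all levels $l<k$.
This sequence of choices ends with apex $a_k$.
Thus, all $N+1$ terms in \eqref{eq:unrolled} are equal at $y=\pi$.
When we move from $\pi$ to $y$, the summands of $G_0(a_k)$ in \eqref{eq:G0} that are nonzero remain those with $\pi_{i,j}\in\{v_1,\dots,v_{k-1}\}$.
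The $k$-th term in \eqref{eq:unrolled} therefore changes by $K(y)-K(\pi)+2z_{k-1}$.
The proposition follows with $\ell_\pi(y):=\opt^+(x(\pi))+K(y)-K(\pi)$. $\hfill \square$
\end{proof}

\section{Multiplicative Setting}
\label{sec:multiplicative}

We now prove the lower bound for matrix chains.
We state it for verification, since the bounds for the other tasks follow from it.

\begin{theorem} \label{thm:main}
There are constants $c>0$ and $m_0$ such that, for all $m\ge m_0$ and $n\ge 6m$, some parenthesization $T$ of $n$ matrices has the following property.
Consider any randomized algorithm that decides whether $T$ is optimal, and is correct with probability at least $2/3$ on every sequence of positive integer dimensions with $m$ local minima.
Then the algorithm takes at least $cn\log m$ steps in expectation on some such sequence.
\end{theorem}

We keep the notation of \Cref{sec:additive}.
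By choosing $m_0$ large, we may assume throughout that $n$ is large.

\subsection{Switching One Tie}

We turn additive weights into dimensions with the help of one more variable $\varepsilon$:
\begin{equation} \label{eq:dimensions}
d_i:=\frac{1+\varepsilon\, x_i(y)}{\varepsilon^2}\qquad\text{for }i=0,\dots,n.
\end{equation}
At every order $\pi$, we treat $z_{N+1}:=\varepsilon$ as an additional local coordinate.
Let
\[
B:=2^{n^3},\qquad e_j:=B^{N+2}+B^{j}\quad\text{for }j\in[N+1].
\]
For $\pi\in\Pi$ and a positive integer $q$, let $d(\pi,0,q)$ be the input \eqref{eq:dimensions} at the point whose local coordinates at $\pi$ are $z_j=q^{-e_j}$ for all $j\in[N+1]$.
For $k\in[N]$, define the \emph{switched} input $d(\pi,k,q)$ in the same way, except that $z_k=-q^{-e_k}$.

\begin{lemma} \label{lem:switch}
For all sufficiently large $q$, every $d(\pi,k,q)$ is a sequence of positive integers with $m$ local minima.
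Moreover, there are a triangulation $T$ and a set $\Pi_T\subseteq\Pi$ with $|\Pi_T|\ge|\Pi|/4^n$ such that, for every $\pi\in\Pi_T$:
\begin{itemize}
\item[(i)] $T$ is optimal for $d(\pi,0,q)$ for infinitely many $q$;
\item[(ii)] for all $k\in[N]$ and all sufficiently large $q$, $T$ is not optimal for $d(\pi,k,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the point $(y,\varepsilon)$ that defines $d(\pi,k,q)$, where $0\le k\le N$.
As $q\to\infty$, it tends to $(\pi,0)$.
The coordinates of $y$, and hence those of $x(y)$, are integer multiples of $q^{-e_N}$.
Since $1/\varepsilon=q^{e_{N+1}}$ and $e_{N+1}>e_N$, each $d_i=\varepsilon^{-2}+\varepsilon^{-1}x_i(y)$ is an integer.
For large $q$ these integers are positive, and they have $m$ local minima by \Cref{prop:instances}.

For every triangulation $T'$, we have
\[
\varepsilon^6\,\cost(T',d)=(n-1)+\varepsilon\,\cost^+(T',x(y))+O(\varepsilon^2),
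\]
where the implied constant does not depend on $q$.
Two distinct additive costs differ by at least $q^{-e_N}\ge q\varepsilon$.
Hence, for large $q$, every triangulation that is optimal for $d$ is additively optimal for $x(y)$.

For each $\pi$, some triangulation is optimal for $d(\pi,0,q)$ for infinitely many $q$.
By the pigeonhole principle, a single triangulation $T$ serves a set $\Pi_T$ of at least $|\Pi|/4^n$ orders.
This gives (i).

For (ii), fix $\pi\in\Pi_T$.
By \Cref{prop:instances}, the affine function $\cost^+(T,x(y))-\ell_\pi(y)$ is nonnegative on the open set where $\|y-\pi\|_\infty<1$ and $z_1,\dots,z_N>0$.
By (i), it vanishes at a point of this set, so it is identically zero.
At the point that defines $d(\pi,k,q)$ with $k\in[N]$ and $q$ large, we then have
\[
\opt^+(x(y))=\ell_\pi(y)-2q^{-e_k}<\cost^+(T,x(y)).
\]
So $T$ is not additively optimal, and therefore not optimal. $\hfill \square$
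\end{proof}

To see how an algorithm can notice a switch, let $f$ be a nonzero real polynomial in $(y,\varepsilon)$ of degree less than $B$.
Expand $f$ in the local coordinates at $\pi$, and give the monomial $z^\alpha$ the \emph{height}
\[
\sum_{j\in[N+1]}\alpha_je_j=|\alpha|\,B^{N+2}+\sum_{j\in[N+1]}\alpha_jB^j,\qquad\text{where }|\alpha|:=\sum_j\alpha_j.
\]
Reading this number in base $B$, we see that distinct monomials of $f$ have distinct heights, and that a smaller degree implies a smaller height.
The \emph{leading monomial of $f$ at $\pi$} is the monomial of least height that has a nonzero coefficient.
The leading monomial of a product is the product of the leading monomials.

At the point that defines $d(\pi,k,q)$, a monomial of height $H$ has absolute value $q^{-H}$.
For large $q$, the sign of $f$ is thus the sign of its leading term.
Consequently, $f$ can have different signs on the unswitched input and on the $k$-th switched input only if $z_k$ divides its leading monomial at $\pi$.

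\subsection{Counting Orders}

The next lemma shows that a polynomial that is cheap to compute can notice many switches at only a few orders.

\begin{lemma} \label{lem:few-orders}
Let $f$ be a nonzero polynomial in $(y,\varepsilon)$ that can be computed with $L<n^3$ ring operations, and let $r\ge2$ be an integer.
Then there are at most
\[
2^{3L+N+1}\cdot m^{N+2-r}
\]
orders at which the leading monomial of $f$ contains at least $r$ distinct variables.
\end{lemma}

Such an $f$ has degree at most $2^L<B$, so its leading monomials are defined.
Let $M:=N+1$ be the number of variables.
For a variety $X\subseteq\C^M\times\C^M$ and a point $p\in\C^M$, the \emph{fiber} of $X$ over $p$ is $X_p:=\{w:(p,w)\in X\}$.
Let $X(f)$ be the Zariski closure of
\[
\bigl\{(\xi,\lambda\nabla f(\xi)):\xi\in\C^M,\ \lambda\in\C\bigr\}.
\]
We will show that each order counted in \Cref{lem:few-orders} has a large fiber in $X(f)$, and that large fibers are rare on a grid.

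\begin{lemma} \label{lem:large-fiber}
If the leading monomial of $f$ at $\pi$ contains at least $r\ge2$ distinct variables, then the fiber of $X(f)$ over $p=(\pi,0)$ has dimension at least $r$.
\end{lemma}

\begin{proof}
The local coordinates of a point $\xi=(y,\varepsilon)$ are $z=\Lambda(\xi-p)$ for an invertible matrix $\Lambda$.
Write $f(\xi)=F(z)$, and let $\kappa z^\alpha$ be the leading term of $F$.
Let $g$ be the homogeneous part of $F$ of degree $|\alpha|$, which is its nonzero part of lowest degree.
For $w\in\C^M$ and $\tau\ne0$, the variety $X(f)$ contains the point
\[
\bigl(p+\tau\Lambda^{-1}w,\ \tau^{1-|\alpha|}\,\Lambda^{\top}\nabla F(\tau w)\bigr).
\]
As $\tau\to0$, this point tends to $(p,\Lambda^\top\nabla g(w))$.
Hence, the fiber contains the image of the map $\Lambda^\top\nabla g$.
It suffices to show that the Hessian of $g$ has rank at least $r$ at some point.

Let $S:=\{j:\alpha_j\ge1\}$, so $|S|\ge r$.
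Consider the $S\times S$ matrix whose entries are the polynomials $z_iz_j\,\partial_i\partial_jg$.
The operator $z_iz_j\partial_i\partial_j$ multiplies a monomial $z^\beta$ by $\beta_i\beta_j$ if $i\ne j$, and by $\beta_i^2-\beta_i$ if $i=j$.
Every monomial of $g$ other than $z^\alpha$ has larger height than $z^\alpha$.
The coefficient of $(z^\alpha)^{|S|}$ in the determinant of our matrix is therefore
\[
\kappa^{|S|}\det\bigl(\alpha_S\alpha_S^\top-\mathrm{diag}(\alpha_S)\bigr)=(-\kappa)^{|S|}\,(1-|\alpha|)\prod_{j\in S}\alpha_j,
\]
where $\alpha_S$ is the restriction of $\alpha$ to $S$ and we used the matrix determinant lemma.
This is nonzero because $|\alpha|\ge2$.
So the $S\times S$ minor of the Hessian is a nonzero polynomial. $\hfill \square$
\end{proof}

\begin{lemma} \label{lem:grid}
Let $V_1,\dots,V_M\subseteq\C$ be sets of size at most $m$, and let $X\subseteq\C^M\times\C^M$ be an irreducible variety.
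For every integer $r\ge1$, at most $\deg X\cdot m^{\dim X-r}$ points $p\in V_1\times\dots\times V_M$ satisfy $\dim X_p\ge r$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$.
If $\dim X<r$, there are no such points, so assume that $\dim X\ge r$.
If the first $M$ coordinates are all constant on $X$, there is at most one such point and the bound holds.

Otherwise, let $\xi_i$ be one of these coordinates that is not constant on $X$.
Intersect $X$ with each of the hyperplanes $\xi_i=a$ for $a\in V_i$.
By \Cref{lem:degree}(iii), the irreducible components of these intersections have dimension $\dim X-1$, and their degrees sum to at most $m\deg X$.
For a grid point $p$, the fiber $X_p$ is the union of the fibers of these components over $p$.
If $\dim X_p\ge r$, one of them has dimension at least $r$.
Summing the induction hypothesis over the components gives at most $m\deg X\cdot m^{\dim X-1-r}$ points. $\hfill \square$
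\end{proof}

\begin{proof}[of \Cref{lem:few-orders}]
By \Cref{lem:degree}(i), the map $(\xi,\lambda)\mapsto\lambda\nabla f(\xi)$ can be computed with $3L+M$ nonscalar multiplications.
Its graph is irreducible of dimension $M+1$, and has degree at most $2^{3L+M}$ by \Cref{lem:degree}(ii).
The variety $X(f)$ is the closure of the projection of this graph that forgets $\lambda$.
Hence, it is irreducible, has dimension at most $N+2$, and has degree at most $2^{3L+N+1}$.
The points $(\pi,0)$ with $\pi\in\Pi$ lie in a grid with at most $m$ values per coordinate.
The bound now follows from \Cref{lem:large-fiber} and \Cref{lem:grid}. $\hfill \square$
\end{proof}

It remains to attach a polynomial to each leaf and to count the leaves.

\begin{proof}[of \Cref{thm:main}]
Let $T$ and $\Pi_T$ be as in \Cref{lem:switch}; they depend only on $n$ and $m$.
Suppose that an algorithm as in the theorem takes at most $h/12$ steps in expectation on every input with $m$ local minima, where $h$ is a positive integer.
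We will show that $h=\Omega(n\log m)$, so we may assume that $h\le n^2$.
Cut every tree at depth $h$, and give the new leaves arbitrary outputs.
By Markov's inequality, the error probability is now at most $1/3+1/12=5/12$.

Consider one of these trees.
Substituting \eqref{eq:dimensions}, we represent each value on a path as a numerator and a denominator, both polynomials in $(y,\varepsilon)$.
This takes $O(n)$ ring operations for the inputs and $O(1)$ for each step.
Since the tree never divides by zero, all denominators are nonzero on the inputs that follow the path.
The outcome of a test is thus the sign of its \emph{test polynomial}, the product of the numerator and the denominator of the tested value.
For a leaf $\nu$, let $f_\nu$ be the product of those test polynomials on the path to $\nu$ that are not identically zero.
Then $f_\nu$ can be computed with $L=O(h+n)$ ring operations, and $L<n^3$ as $n$ is large.

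For fixed $\pi$ and $k$, each test polynomial has a constant sign on $d(\pi,k,q)$ once $q$ is large.
These inputs therefore eventually reach a fixed leaf, which we denote by $\nu(\pi,k)$.
Say that the tree \emph{notices} $k\in[N]$ at $\pi$ if $\nu(\pi,k)\ne\nu(\pi,0)$.
In that case, the two paths separate at a test whose polynomial is nonzero and has a leading monomial divisible by $z_k$.
So $z_k$ also divides the leading monomial of $f_{\nu(\pi,0)}$ at $\pi$.

Now let the tree be random, and fix $\pi\in\Pi_T$ and $k\in[N]$.
By \Cref{lem:switch}, for infinitely many $q$ the inputs $d(\pi,0,q)$ and $d(\pi,k,q)$ have different correct answers.
For each such $q$, the tree is correct on both with probability at least $1-2\cdot 5/12=1/6$, and then the two inputs reach different leaves.
Letting $q\to\infty$ and using bounded convergence, we see that the tree notices $k$ at $\pi$ with probability at least $1/6$.

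By averaging, there is a single tree $\Alg$ that notices at least $N/6$ indices on average over $\pi\in\Pi_T$.
There are only $N$ indices, so $\Alg$ notices at least $r:=\lceil N/12\rceil\ge2$ of them at no fewer than $|\Pi_T|/12$ orders.
By \Cref{lem:few-orders}, any one leaf equals $\nu(\pi,0)$ for at most $2^{3L+N+1}m^{N+2-r}$ of these orders.
Since $\Alg$ has at most $3^h$ leaves, \eqref{eq:many-orders} gives
\[
\frac{(m/3)^N}{12\cdot4^n}\le\frac{|\Pi_T|}{12}\le 3^h\cdot2^{3L+N+1}\cdot m^{N+2-r}.
\]
Taking logarithms, we obtain $(r-2)\log m=O(h+n)$.
As $r\ge n/144$, this yields $h=\Omega(n\log m)$ once $m$ exceeds a suitable constant $m_0$. $\hfill \square$
\end{proof}

Finally, we pass from verification to optimization.

\begin{corollary} \label{cor:main}
Any randomized algorithm that outputs an optimal parenthesization, or the optimal cost, with probability at least $2/3$ on all positive integer inputs takes $\Omega(n\log n)$ steps in expectation in the worst case.
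For inputs with $m$ local minima, where $m$ is at least a sufficiently large constant and $n\ge6m$, it takes $\Omega(n\log m)$ steps.
\end{corollary}

\begin{proof}
The cost of any given parenthesization can be evaluated in $O(n)$ steps.
We can therefore extend each leaf so that it compares the cost of $T$ from \Cref{thm:main} with the cost of the output, or with the output itself if that is a cost.
The extended algorithm decides whether $T$ is optimal with probability at least $2/3$.
So the original algorithm takes at least $cn\log m-O(n)$ steps, which is $\Omega(n\log m)$ for large $m$.
The first statement is the case $m=\lfloor n/6\rfloor$. $\hfill \square$
\end{proof}

\section{Conclusion and Future Directions}

We have shown that the $O(n\log n)$ bound of Hu and Shing cannot be improved by any algorithm that accesses the dimensions through arithmetic and sign tests, even with randomization.
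As with round-robin allocation, the difficulty lies in an order that the algorithm must largely discover although the output does not reveal it.
Several questions remain.
First, our hard instances use very large integers, and our model has no rounding or table lookup.
The result therefore does not exclude a faster algorithm on a word RAM, for example when the dimensions are polynomial in $n$.
Second, all parenthesizations of our instances have nearly the same cost, so the argument says nothing about approximation; it would be interesting to know the exact complexity of a $(1+\varepsilon)$-approximation as a function of $n$ and $\varepsilon$.
Finally, \Cref{lem:few-orders} only uses that many points of a small grid carry many independent ties.
It may thus apply to other dynamic programs whose fastest known implementations rely on priority queues.

\begin{thebibliography}{99}

\bibitem{BaurSt83}
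Baur, W., Strassen, V.: The complexity of partial derivatives. Theoretical Computer Science \textbf{22}(3), 317--330 (1983)

\bibitem{BelalEl06}
Belal, A., Elmasry, A.: Verification of minimum-redundancy prefix codes. DIMACS Technical Report 2004-38 (2004)

\bibitem{BenOr83}
Ben-Or, M.: Lower bounds for algebraic computation trees. In: Proceedings of the 15th ACM Symposium on Theory of Computing (STOC), pp. 80--86 (1983)

\bibitem{BradfordChRa95}
Bradford, P.G., Choppella, V., Rawlins, G.J.E.: Lower bounds for the matrix chain ordering problem. In: Proceedings of the 2nd Latin American Symposium on Theoretical Informatics (LATIN) (1995)

\bibitem{BurgisserClSh97}
B\"urgisser, P., Clausen, M., Shokrollahi, M.A.: Algebraic Complexity Theory. Springer (1997)

\bibitem{CLRS}
Cormen, T.H., Leiserson, C.E., Rivest, R.L., Stein, C.: Introduction to Algorithms, 3rd edn. MIT Press (2009)

\bibitem{Godbole73}
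Godbole, S.S.: On efficient computation of matrix chain products. IEEE Transactions on Computers \textbf{C-22}(9), 864--866 (1973)

\bibitem{Grigoriev99}
Grigoriev, D.: Randomized complexity lower bound for arrangements and polyhedra. Discrete \& Computational Geometry \textbf{21}(3), 329--344 (1999)

\bibitem{GrigorievKaMeSm96}
Grigoriev, D., Karpinski, M., Meyer auf der Heide, F., Smolensky, R.: A lower bound for randomized algebraic decision trees. In: Proceedings of the 28th ACM Symposium on Theory of Computing (STOC), pp. 612--619 (1996)

\bibitem{Heintz83}
Heintz, J.: Definability and fast quantifier elimination in algebraically closed fields. Theoretical Computer Science \textbf{24}(3), 239--277 (1983)

\bibitem{HuSh82}
Hu, T.C., Shing, M.T.: Computation of matrix chain products. Part I. SIAM Journal on Computing \textbf{11}(2), 362--373 (1982)

\bibitem{HuSh84}
Hu, T.C., Shing, M.T.: Computation of matrix chain products. Part II. SIAM Journal on Computing \textbf{13}(2), 228--251 (1984)

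\bibitem{LeGu21}
Le, T., Gusfield, D.: Matrix chain multiplication and polygon triangulation revisited and generalized. arXiv preprint (2021)

\bibitem{LiMaScSu24}
Li, Z., Manurangsi, P., Scarlett, J., Suksompong, W.: Complexity of round-robin allocation with potentially noisy queries. arXiv preprint (2024)

\bibitem{Ramanan94}
Ramanan, P.: A new lower bound technique and its application: Tight lower bound for a polygon triangulation problem. SIAM Journal on Computing \textbf{23}(4), 834--851 (1994)

\bibitem{SchwartzWe19}
Schwartz, O., Weiss, E.: Revisiting ``Computation of matrix chain products''. SIAM Journal on Computing \textbf{48}(5), 1481--1486 (2019)

\bibitem{Strassen73}
Strassen, V.: Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. Numerische Mathematik \textbf{20}, 238--251 (1973)

\bibitem{WangZhTi13}
Wang, X., Zhu, D., Tian, J.: Efficient computation of matrix chain. In: Proceedings of the 8th International Conference on Computer Science and Education (ICCSE) (2013)

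\bibitem{YaoRi80}
Yao, A.C., Rivest, R.L.: On the polyhedral decision problem. SIAM Journal on Computing \textbf{9}(2), 343--347 (1980)

\bibitem{Yao82}
Yao, F.F.: Speed-up in dynamic programming. SIAM Journal on Algebraic and Discrete Methods \textbf{3}(4), 532--540 (1982)

\end{thebibliography}

\end{document}
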